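\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Or}{{\mathcal O}}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Corep{\operatorname{Corep}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\diag{\operatorname{diag}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
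\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\rt}{\vartriangleright}
\newcommand{\lt}{\vartriangleleft}

\begin{document}
\title{Finite quantum groups and their actions on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We compute the quantum permutation envelope of an arbitrary abelian extension. The split extension associated to an exact factorization $\mathbb S_n=\Gamma\,\mathbb S_{n-1}$ fails to be a quantum permutation algebra exactly when $n\geq 4$ and $\Gamma$ is cyclic of prime power order or generalized quaternion. We find all dimensions $p^n$ and $pq^2$ in which Cayley's theorem fails for finite quantum groups; the smallest odd dimension of a counterexample is $81$. We also show that every nonabelian finite simple group, with exactly three exceptions, has a twist which cannot act nontrivially on any classical space.
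\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Wang's quantum permutation group $\mathbb S_n^+$ \cite{wang} is described by the Hopf algebra $\A_s(n)$. It is generated by the entries of an $n\times n$ matrix $(u_{ij})$ whose rows and columns are complete systems of orthogonal idempotents, and $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$. Its Hopf algebra quotients are the \emph{quantum permutation algebras}. Among cosemisimple Hopf algebras, they are the ones that coact faithfully on some $k^n$ \cite{bichon}.

Banica, Bichon and Natale \cite{BBN} discovered that Cayley's theorem does not extend to finite quantum groups. Their main theorem says that the split extensions $k^{C_4}\# k\mathbb S_3$ and $k^{C_5}\# k\mathbb S_4$ are not quantum permutation algebras, and the first one has the least possible dimension, $24$. They also gave sufficient conditions for an abelian extension to be a quantum permutation algebra, and introduced the \emph{envelope} $H_{qp}$, the largest quantum permutation algebra contained in $H$. Their examples have nontrivial envelopes, so they do act on finite sets, although not faithfully. One is led to ask:

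\begin{question}\label{q}
Which abelian extensions are quantum permutation algebras? In which dimensions does Cayley's theorem hold? Does every nontrivial finite quantum group at least act nontrivially on some finite set?
\end{question}

We answer the first question in Theorem \ref{envelope}, which computes $H_{qp}$ for every abelian extension associated to an exact factorization $G=F\Gamma$. In the split case, $H$ is a quantum permutation algebra if and only if $G$ is generated by the subgroups $L$ that have abelian point stabilizers on $G/F$ and the same orbits as $L\cap\Gamma$.

This allows us to treat the whole family that contains the two examples of \cite{BBN}. Let $\Gamma$ be any group of order $n$, embedded regularly in $\mathbb S_n$. We show in Theorem \ref{sn} that $k^\Gamma\# k\mathbb S_{n-1}$ is \emph{not} a quantum permutation algebra if and only if $n\geq4$ and $\Gamma$ is cyclic of prime power order or generalized quaternion. For instance, $k^{C_6}\# k\mathbb S_5$ is a quantum permutation algebra, while $k^{C_n}\# k\mathbb S_{n-1}$ is not for $n=7,8,9$.

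\medbreak Cayley's theorem was proved in \cite{BBN} for the dimensions $16$ and those dividing $p^3$ or $pqr$. The dimension $pq^2$ was left undecided when $p$ is odd and divides $q-1$. We construct counterexamples in all these undecided dimensions, and in every dimension $p^n\neq 16$ with $n\geq 4$. This settles the second question for prime powers and for products of three primes. See Theorem \ref{dimensions}. It follows that the smallest odd dimension of a counterexample is $81$. The construction also shows that a Hopf subalgebra of a finite quantum permutation algebra need not be a quantum permutation algebra.

\medbreak The answer to the third question is negative. Let $G$ be a nonabelian finite simple group. We prove in Theorem \ref{simple} that $k^G$ has a twisting deformation $H$ with $H_{qp}=k$ if and only if $G$ is not $\mathbb A_5$, $\mathbb A_6$ or $\PSL_2(7)$. Every coaction of such an $H$ on a reduced commutative algebra is trivial. The first example has dimension $504$, and this is minimal among weakly group-theoretical Hopf algebras. We have not been able to remove this last hypothesis, nor to answer the second question in all dimensions.

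\medbreak Our main tool is Ostrik's classification of module categories \cite{ostrik}. Etingof, Kinser and Walton \cite[Section 6]{EKW} used it to characterize the algebras in a group-theoretical category whose underlying $k$-algebra is commutative, with a view to Hopf actions on path algebras. We claim no novelty for the commutativity test of Section \ref{gt}, which we prove in the form needed here. Coideal subalgebras of cocentral extensions were described by Burciu \cite{burciu}, extending work of Guralnick and Xu \cite{GX}; Lemma \ref{obstruction} is a short argument of the same kind. Twists of simple groups go back to Nikshych \cite{nikshych}.

\subsection*{Conventions} From now on Hopf algebras are finite dimensional and cosemisimple, hence also semisimple. Comodules are right comodules, and $\Corep H$ is the category of finite dimensional ones. We use \cite{Mo} for Hopf algebras and \cite{EGNO} for module categories. The cyclic group of order $n$ is denoted by $C_n$, and $[a,b]=a^{-1}b^{-1}ab$. Results of \cite{BBN} and \cite{ostrik} are numbered as in their arXiv versions.

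\section{Quantum permutation algebras}

We recall the following facts from \cite[Theorem 2.3, its proof, and Section 9]{BBN}. Coideal subalgebras of a Hopf algebra $H$ are separable. The envelope $H_{qp}$ is the subalgebra generated by the matrix coefficients of the commutative right coideal subalgebras. It is a Hopf subalgebra, and $H$ is a quantum permutation algebra if and only if $H_{qp}=H$.

The next lemma uses a device that also appears in \cite{EW}.

\begin{lemma}\label{reduced} Every coaction $\rho$ of $H$ on a reduced commutative algebra $R$ takes values in $R\otimes H_{qp}$. In particular, if $H_{qp}=k$, then all such coactions are trivial. \end{lemma}

\begin{proof} Since $R$ is a union of finitely generated subcomodule algebras, we may assume that it is finitely generated. Then the algebra maps $\lambda:R\to k$ separate its elements. For each $\lambda$, the image of $(\lambda\otimes\id)\rho$ is a commutative right coideal subalgebra of $H$, so it lies in $H_{qp}$. \end{proof}

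A comodule algebra $R$ is \emph{ergodic} if $R^{\co H}=k$. Right coideal subalgebras are ergodic. Hence $H_{qp}$ is generated by the matrix coefficients of the ergodic separable commutative comodule algebras.

\section{Group-theoretical Hopf algebras}\label{gt}

Let $G$ be a finite group and $\omega$ a normalized $3$-cocycle on $G$. Let $\C$ be the category of finite dimensional $G$-graded spaces, with associativity $a\otimes(b\otimes c)\to(a\otimes b)\otimes c$ given by $\omega$. By a \emph{pair} $(L,\phi)$ we mean a subgroup $L$ with a normalized $2$-cochain $\phi$ such that $d\phi=\omega|_L$. It defines an algebra $k_\phi L$ in $\C$. We write ${}_A\C_B$ for the category of $(A,B)$-bimodules in $\C$.

Let $(L_1,\phi_1)$ and $(L_2,\phi_2)$ be pairs and let $g\in G$. By \cite[Proposition 3.1]{ostrik}, there is an explicit $2$-cocycle $c_g(\phi_1,\phi_2)$ on $L_1\cap gL_2g^{-1}$ whose irreducible projective representations parametrize the simple $(k_{\phi_1}L_1,k_{\phi_2}L_2)$-bimodules $X$ supported on $L_1gL_2$. Writing $\deg X$ for the dimension of the representation, we have
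\begin{equation}\label{dimX}\dim X=|L_1gL_2|\deg X.\end{equation}
If $\omega=1$, the class of $c_g(\phi_1,\phi_2)$ is that of $\phi_1$ divided by the conjugate of $\phi_2$ by $g$.

\medbreak Fix algebras $A=k_\alpha\Gamma$ and $B=k_\beta F$ such that ${}_A\C_B$ has only one simple object $M$. Then $G=\Gamma F$ and $|\Gamma\cap F|=d^2$, where $d=\deg M$. The fusion category $\D={}_A\C_A$ has the fiber functor $V\mapsto\Hom(M,V\otimes_AM)$, which identifies it with $\Corep H$ for a Hopf algebra $H$. All Hopf algebras with group-theoretical comodule category arise in this way \cite[Corollary 3.1]{ostrik}.

Let $C=k_\phi L$ and let $X$ be a simple object of ${}_A\C_C$ supported on $\Gamma L$. Its internal endomorphism algebra $X\otimes_CX^*$ is an algebra in $\D$. We denote the corresponding $H$-comodule algebra by $R_X$. It is ergodic, because $X$ is simple.

\begin{proposition}[cf. {\cite[Section 6]{EKW}}]\label{blocks}
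\emph{(i)} Every ergodic separable $H$-comodule algebra is isomorphic to some $R_X$.

\emph{(ii)} The algebra $R_X$ is separable, and its support, as an object of $\D$, is $\Gamma L\Gamma$. Its simple modules are indexed by the simple objects $Y$ of ${}_C\C_B$. If $Y$ is supported on $LhF$ and $\Or$ is the $L$-orbit of $hF$ in $G/F$, the corresponding module has dimension
\begin{equation}\label{formula}\frac{d\,\deg X\,\deg Y\,|\Or|}{|\Gamma\cap L|}.\end{equation}
Thus $R_X$ is commutative if and only if all these numbers are equal to $1$.
\end{proposition}

\begin{proof} (i). Let $R$ be ergodic and separable. The category $\D_R$ of right $R$-modules in $\D$ is the category of modules over a smash product with $H^*$, so it is semisimple \cite[Theorem 7.4.2]{Mo}. The object $R$ is simple, as its endomorphism algebra is $R^{\co H}$, and it generates $\D_R$ as a $\D$-module category. Hence $\D_R$ is indecomposable. By \cite[Theorem 3.1]{ostrik}, $\D_R\simeq{}_A\C_C$ for some $C=k_\phi L$. Then $R$ is the internal endomorphism algebra of a simple object $X$. Replacing $(L,\phi)$ by a conjugate pair, we may assume that $X$ is supported on $\Gamma L$.

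\medbreak (ii). Modules over $C$ in $\C$ are free. Therefore, for any left $C$-module $N$, the support of $X\otimes_CN$ is the product of the supports, and its dimension is $\dim X\dim N/|L|$. Taking $N=X^*$ gives the support of $R_X$.

By the definition of the fiber functor, ordinary $R_X$-modules are the same as left $R_X$-modules in the rank one module category ${}_A\C_B$. These are in turn the $\D$-module functors ${}_A\C_C\to{}_A\C_B$, the correspondence being evaluation at $X$. By \cite[Proposition 7.11.1 and Theorem 7.12.16]{EGNO}, the assignment $Y\mapsto -\otimes_CY$ is an equivalence from the semisimple category ${}_C\C_B$ to the category of such functors. So $R_X$ is semisimple, and the module attached to $Y$ has dimension
$$\frac{\dim (X\otimes_CY)}{\dim M}=\frac{\dim X\dim Y}{|L|\dim M}.$$
By \eqref{dimX} we have $\dim X=|\Gamma||L|\deg X/|\Gamma\cap L|$, $\dim Y=|F||\Or|\deg Y$ and $\dim M=|\Gamma||F|/d$. This gives \eqref{formula}. \end{proof}

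\section{The envelope of an abelian extension}\label{ab}

Let $G=F\Gamma$ be an exact factorization, and write $gx=(g\rt x)(g\lt x)$ for $g\in\Gamma$, $x\in F$. Let $H=k^\Gamma\,{}^\tau\#_\sigma kF$ be an associated abelian extension. As in \cite[Section 4]{BBN}, its structure is given by
\begin{align*}(e_g\# x)(e_h\# y)&=\delta_{g\lt x,h}\,\sigma_g(x,y)\,e_g\# xy,\\
\Delta(e_g\# x)&=\sum_{st=g}\tau_x(s,t)\,e_s\#(t\rt x)\otimes e_t\# x.\end{align*}

It is known \cite{schauenburg,natale} that $H$ is of the form considered in Section \ref{gt}, with $\alpha=\beta=1$ and with $\omega$ the Kac cocycle
$$\omega(xg,yh,zl)=\sigma_g(y,h\rt z)\,\tau_z(g\lt y,h),\qquad x,y,z\in F,\quad g,h,l\in\Gamma.$$
We recall the dictionary. A comodule is an $F$-graded space $V$ with coaction $v\mapsto\sum_g g\cdot v\otimes e_g\# x$ on $V_x$, where $g\cdot V_x=V_{g\rt x}$ and $s\cdot(t\cdot v)=\tau_x(s,t)\,st\cdot v$. It corresponds to the bimodule $V\otimes k\Gamma$, in which $v\otimes h$ has degree $xh$ and $g(v\otimes h)l=g\cdot v\otimes(g\lt x)hl$. The fiber functor sends this bimodule to $\bigoplus_xV_x\otimes M_{x^{-1}}\simeq V$. This identification is monoidal, because $\omega$ is trivial when its first argument lies in $F$.

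\begin{definition}\label{adm} A subgroup $L\subseteq G$ is \emph{admissible} if:
\begin{enumerate}
\item[(a)] $L$ and $L\cap\Gamma$ have the same orbits on $G/F$;
\item[(b)] the point stabilizers $L\cap hFh^{-1}$, $h\in G$, are abelian;
\item[(c)] there is a pair $(L,\phi)$ such that the cocycle $c_1(1,\phi)$ on $\Gamma\cap L$ and the cocycles $c_h(\phi,1)$ on $L\cap hFh^{-1}$, $h\in G$, are coboundaries.
\end{enumerate}
We denote by $G_{qp}$ the subgroup generated by all admissible subgroups.
\end{definition}

Note that $\Gamma$ is admissible. If the extension is split, then $\omega=1$ and condition (c) always holds, with $\phi=1$.

\begin{theorem}\label{envelope} Let $H=k^\Gamma\,{}^\tau\#_\sigma kF$ be any abelian extension. Then
$$H_{qp}=k^\Gamma\,{}^\tau\#_\sigma k(F\cap G_{qp}),\qquad \dim H_{qp}=|G_{qp}|.$$
In particular, $H$ is a quantum permutation algebra if and only if $G$ is generated by its admissible subgroups. \end{theorem}

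\begin{proof} Here $d=1$. Since $\Gamma$ acts regularly on $G/F$, every $L$-orbit has at least $|\Gamma\cap L|$ points. By \eqref{formula}, $R_X$ is commutative if and only if (a) holds, $\deg X=1$, and $\deg Y=1$ for all simple $Y$. A twisted group algebra has a one dimensional module if and only if the cocycle is a coboundary. It is commutative if and only if, in addition, the group is abelian. So $L$ gives rise to a commutative $R_X$ exactly when it is admissible.

The Hopf subalgebra $H_{qp}$ contains $k^\Gamma$. It is graded by $F$, via the projection $H\to kF$, and stable under multiplication by the $e_g$. So it is spanned by some of the elements $e_g\# x$. The formulas for the coproduct and the product now show that $H_{qp}=k^\Gamma\,{}^\tau\#_\sigma kF'$ for a $\Gamma$-stable subgroup $F'$ of $F$.

Hopf subalgebras of this form correspond to the subgroups $F'\Gamma$ of $G$ containing $\Gamma$, and their comodules are the bimodules supported in $F'\Gamma$. By Lemma \ref{reduced} and Proposition \ref{blocks}, $H_{qp}$ corresponds to the smallest such subgroup containing $\Gamma L\Gamma$ for all admissible $L$. This subgroup is $G_{qp}$. \end{proof}

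\begin{remark} In the split case, the subgroups $T\Gamma$ with $T\subseteq F$ abelian and $\Gamma$-stable are admissible. They account for the sufficient condition in \cite[Theorem 5.2]{BBN}. In the next section the decisive subgroups will be those with $1\neq L\cap\Gamma\neq\Gamma$. \end{remark}

\section{Split extensions associated to regular permutation groups}

Let $\Gamma$ be a group of order $n$. Let $G\simeq\mathbb S_n$ be the group of all permutations of the set $\Gamma$, and embed $\Gamma$ in $G$ by left translations. The stabilizer of $1$ is $F\simeq\mathbb S_{n-1}$, and $G=F\Gamma$ is an exact factorization. We consider the split extension $k^\Gamma\# k\mathbb S_{n-1}$. A permutation group $L\subseteq G$ is then admissible when it has abelian point stabilizers and the same orbits as $L\cap\Gamma$.

We begin with a standard fact.

\begin{lemma}\label{frob} Let $P$ be a primitive permutation group with abelian point stabilizers, and let $\Delta$ be a regular subgroup of prime power order $p^a>1$. Then $\Delta$ is normal and elementary abelian. \end{lemma}

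\begin{proof} If the stabilizers are trivial, then $P=\Delta$ has prime order. Otherwise the stabilizers of two distinct points are distinct maximal subgroups. They generate $P$, so their intersection is central. As it fixes a point, it is trivial. Thus $P$ is a Frobenius group. Its kernel has order $p^a$ and index dividing $p^a-1$, so it is the only Sylow $p$-subgroup, and equals $\Delta$. By primitivity $\Delta$ is a minimal normal subgroup, hence elementary abelian. \end{proof}

\begin{lemma}\label{one} Suppose that $\Gamma$ has exactly one subgroup $Z$ of prime order $p$. Then every admissible subgroup $L$ permutes the orbits of $Z$. If $\Gamma=Z$, then $L$ normalizes $Z$. \end{lemma}

\begin{proof} The group $\Gamma$ is a $p$-group. If $L\cap\Gamma=1$, then $L=1$, so assume that $L\cap\Gamma\neq1$. Let $v$ be a point. In the $L$-orbit of $v$, choose a block $\mathcal B\ni v$ which is minimal subject to $|\mathcal B|>1$; it may be the whole orbit. Since $L\cap\Gamma$ is regular on the orbit, the stabilizer $\Delta$ of $\mathcal B$ in $L\cap\Gamma$ is regular on $\mathcal B$.

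The stabilizer of $\mathcal B$ in $L$ induces on $\mathcal B$ a primitive group with abelian point stabilizers. By Lemma \ref{frob}, $\Delta$ is elementary abelian, so $\Delta=Z$ and $\mathcal B=Zv$. Hence the minimal blocks of $L$ are exactly the orbits of $Z$, and $L$ permutes them. If $\Gamma=Z$, then $L$ is primitive and Lemma \ref{frob} applies to $L$ itself. \end{proof}

\begin{lemma}\label{two} If $\Gamma$ has at least two subgroups of prime order, then $G_{qp}=G$. \end{lemma}

\begin{proof} Let $t\in\Gamma$. The disjoint cycles of the permutation $t$ generate an abelian group which contains $t$ and has the same orbits as $\langle t\rangle$. This group is admissible. Hence $G_{qp}$ contains the cycle $\gamma_t=(1,t,t^2,\dots)$.

We claim that $G_{qp}$ is primitive. As $\Gamma\subseteq G_{qp}$, a block containing $1$ is a subgroup $\Delta$ of $\Gamma$. Suppose that $1\neq\Delta\neq\Gamma$. If $t\notin\Delta$, then $\gamma_t$ moves $1$ out of $\Delta$, so it moves every point of $\Delta$. Thus
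\begin{equation}\label{break}\Delta\subseteq\langle t\rangle\quad\text{for all }t\notin\Delta.\end{equation}
(Such subgroups are related to the breaking points studied in \cite{CD}.) Some element of prime power order lies outside $\Delta$, so $\Delta$ is cyclic of prime power order. By hypothesis, there is then an element of prime order outside $\Delta$. Now \eqref{break} forces $\Delta=1$, a contradiction.

Let $s$ and $t$ generate distinct subgroups of prime order. The supports of $\gamma_s$ and $\gamma_t$ meet in exactly one point, so $[\gamma_s,\gamma_t]$ is a $3$-cycle. By Jordan's theorem, a primitive group with a $3$-cycle contains the alternating group. It remains to find an odd permutation in $G_{qp}$.

If $n$ is even, take $\gamma_t$ for an involution $t$. If $n$ is odd, take $t$ of prime order $p$, a primitive root $r$ modulo $p$, and representatives $g_i$ of the cosets $\langle t\rangle g$. Define $\mu(t^jg_i)=t^{rj}g_i$. The group $\langle t,\mu\rangle$ acts faithfully on each coset as the affine group $\mathrm{AGL}_1(p)$, so it is admissible. The permutation $\mu$ is a product of $n/p$ cycles of length $p-1$, so it is odd. \end{proof}

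\begin{theorem}\label{sn} Let $\Gamma$ be a group of order $n$. The split extension $k^\Gamma\# k\mathbb S_{n-1}$ fails to be a quantum permutation algebra if and only if $n\geq4$ and $\Gamma$ is cyclic of prime power order or generalized quaternion.

In particular, $k^{C_n}\# k\mathbb S_{n-1}$ is a quantum permutation algebra if and only if $n\leq3$ or $n$ is not a prime power. \end{theorem}

\begin{proof} We apply Theorem \ref{envelope}. If $n\leq3$, then $G$ itself is admissible. Let $n\geq4$. The groups listed in the statement are those with exactly one subgroup of prime order $p$ \cite[III.8.2]{huppert}. For these, Lemma \ref{one} places $G_{qp}$ inside $\mathbb S_p\wr\mathbb S_{n/p}$ if $n>p$, and inside $\mathrm{AGL}_1(p)$ if $n=p\geq5$. Both are proper subgroups of $\mathbb S_n$. All other groups are covered by Lemma \ref{two}. \end{proof}

\begin{remark} The cases $\Gamma=C_4$ and $\Gamma=C_5$ are \cite[Theorem 7.4]{BBN}. For $\Gamma=C_p$ with $p$ prime, the group $\mathrm{AGL}_1(p)$ is admissible. So the envelope of $k^{C_p}\# k\mathbb S_{p-1}$ has dimension exactly $p(p-1)$, in agreement with the value $20$ found in \cite{BBN} for $p=5$. \end{remark}

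\section{Cocentral extensions and the dimensions of counterexamples}

Let $E$ be a finite group, $Z$ a central subgroup, and $m>1$ a power of a prime $p$. Let $\theta$ be an automorphism of $E$ with $\theta^m=\id$ and $\theta(Z)=Z$. For a linear character $\chi$ of $Z$, put $\chi_i=\prod_{j=0}^{i-1}\chi\circ\theta^j$. We assume that
\begin{equation}\label{norm}\chi_m=1,\end{equation}
so that $\chi_i$ depends only on $i$ modulo $m$.

Consider the split extension $k^E\# kC_m$, generated by $k^E$ and a group-like element $x$ of order $m$ with $xfx^{-1}=f\circ\theta$. The space
$$k^E_{\chi_i}=\{f\in k^E\mid f(zg)=\chi_i(z)f(g)\text{ for all }z\in Z,\ g\in E\}$$
is a subcoalgebra of dimension $[E:Z]$. Since $\chi_i\cdot(\chi_j\circ\theta^i)=\chi_{i+j}$, the sum
\begin{equation}\label{defH}H=\bigoplus_{i\in\mathbb Z/m}k^E_{\chi_i}\,x^i\subseteq k^E\# kC_m\end{equation}
is a subbialgebra, hence a Hopf subalgebra, of dimension $m[E:Z]$.

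Let $E_\theta$ be the subgroup generated by $Z$ and the elements $\theta(g)g^{-1}$, $g\in E$. It is normal, because $h\theta(g)g^{-1}h^{-1}=(\theta(h)h^{-1})^{-1}\theta(hg)(hg)^{-1}$.

\begin{lemma}\label{obstruction} If $\chi$ does not extend to a linear character of $E_\theta$, then the Hopf algebra \eqref{defH} is not a quantum permutation algebra. \end{lemma}

\begin{proof} Let $R\subseteq H$ be a commutative right coideal subalgebra. It is separable, hence reduced. Using the projection onto $kC_m$, we see that $R=\bigoplus_iR_ix^i$, where $R_i\subseteq k^E_{\chi_i}$ is stable under right translations. In particular, the subalgebra $R_0$ consists of the functions constant on the cosets $E_0g$ of some subgroup $E_0\supseteq Z$.

Suppose that $R_i\neq0$ for some $i$ prime to $p$. Taking powers, we get $R_1\neq0$. By translation invariance, the functions in $R_1$ have no common zero. For $u\in R_0$ and $f\in R_1$ we have $ufx=fxu=(u\circ\theta)fx$. Therefore $u\circ\theta=u$ for all $u\in R_0$, that is, $E_\theta\subseteq E_0$.

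Let $\eta\in R_0$ be the characteristic function of $E_0$. Then $\eta R_0=k\eta$ and $\eta R_1\neq0$. If $r,r'\in\eta R_1x$ and $r\neq0$, then $r^m\in k^*\eta$ and $r^{m-1}r'\in k\eta$, so $r'\in kr$. Thus $\eta R_1$ is a line. It is stable under right translation by $E_0$, which acts on it by a linear character extending $\chi$. This contradicts the hypothesis.

Hence every such $R$ lies in the proper Hopf subalgebra $\bigoplus_{p\mid i}k^E_{\chi_i}x^i$, and so does $H_{qp}$. \end{proof}

We apply the lemma three times. In each case we exhibit a commutator of elements of $E_\theta$ that lies in $Z$ and is not in the kernel of $\chi$.

\begin{example}\label{pqq} \emph{Dimension $pq^2$.} Let $p$ and $q$ be primes, with $p$ odd and $p\mid q-1$. Let $E=\mathbb F_q^3$ be the Heisenberg group, with product
$$(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab'),$$
and let $Z=[E,E]$ be its center. Choose $\lambda\in\mathbb F_q^*$ of order $m=p$ and put $\theta(a,b,c)=(\lambda a,\lambda b,\lambda^2c)$. Let $\chi$ be any nontrivial character of $Z$. Since $\lambda^2\neq1$, we have $\sum_{j<p}\lambda^{2j}=0$, which is \eqref{norm}. As $E_\theta=E$, Lemma \ref{obstruction} applies. The resulting Hopf algebra, of dimension $pq^2$, is one of the cocentral extensions studied in \cite{pqq}. \end{example}

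\begin{example}\label{32} \emph{Dimension $32$.} Let $E$ be generated by involutions $a_i$, $i\in\mathbb Z/4$, subject to the relations that all commutators and the element $w=a_0a_1a_2a_3$ be central. This is a finite group. Put $Z=\langle w\rangle[E,E]$, so that $E/Z\simeq C_2^3$. Since $a_1a_2a_3a_0$ is conjugate to $w$, the rule $\theta(a_i)=a_{i+1}$ defines an automorphism which fixes $w$. Take $m=4$.

Send $a_0,a_1,a_2$ to the three Pauli matrices, and $a_3$ to the identity. The Pauli matrices are anticommuting involutions whose product is the scalar $\sqrt{-1}$. We obtain a representation of $E$ in which $Z$ acts by a character $\chi$. We have $\chi_4(w)=\chi(w)^4=1$. For $i\neq j$, we have $\chi([a_i,a_j])=-1$ exactly when $3\notin\{i,j\}$. This happens for two of the four translates of $(i,j)$, so $\chi_4([a_i,a_j])=1$. Thus \eqref{norm} holds.

Finally, $E_\theta$ contains $a_1a_0$ and $a_2a_1$, whose images anticommute. Lemma \ref{obstruction} applies, and $\dim H=4\cdot8=32$. \end{example}

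\begin{example}\label{p4} \emph{Dimension $p^4$, $p$ odd.} Let $N=\langle g,z\rangle\times\langle u\rangle$, where $\langle g,z\rangle$ is the Heisenberg group of order $p^3$ and exponent $p$, and $u$ has order $p$. Put $v=[z,g]$. The rule $g\mapsto gz$, $z\mapsto zu$, $u\mapsto u$ defines an automorphism of $N$ fixing $v$. Its $j$-th power sends $g$ to $gz^ju^{\binom j2}$, so it has order $p$. Let $E=N\rtimes\langle s\rangle$, where $s$ has order $p^3$ and $y\mapsto y^s=s^{-1}ys$ is this automorphism.

The subgroup $Z=\langle s^p\rangle\times\langle u,v\rangle$ is central, and $E/Z$ is a Heisenberg group of order $p^3$ and exponent $p$. Hence $(sg)^p\in s^p\langle u,v\rangle$, and in particular $(sg)^{p^3}=1$. Define
$$\theta(g)=g,\quad\theta(z)=zv,\quad\theta(u)=uv,\quad\theta(s)=sg.$$
The first three formulas give an automorphism of $N$ fixing $v$. For $y=g,z,u$, both $\theta(y^s)$ and $\theta(y)^{sg}$ are equal to $gzv$, $zuv^2$, $uv$, respectively. So $\theta$ is an automorphism of $E$. It preserves $Z$, and $\theta^p=\id$. Take $m=p$.

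The endomorphism $y\mapsto\prod_{j<p}\theta^j(y)$ of $Z$ kills $u$ and $v$. It sends $s^p$ to $s^{p^2}y_0$ for some $y_0\in\langle u,v\rangle$. Choose $\chi$ on $\langle u,v\rangle$ with $\chi(v)\neq1$. Since $s^p$ has order $p^2$, we can extend it to $Z$ so that $\chi(s^p)^p=\chi(y_0)^{-1}$. Then \eqref{norm} holds.

The normal subgroup $E_\theta$ contains $\theta(s)s^{-1}=sgs^{-1}$. Hence it contains $g$ and $z=g^{-1}g^s$, whose commutator is $v$. Lemma \ref{obstruction} applies, and $\dim H=p^4$. \end{example}

\begin{theorem}\label{dimensions} Let $N$ be a prime power, or a product of at most three primes, not necessarily distinct. There is a Hopf algebra of dimension $N$ which is not a quantum permutation algebra if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $N=p^n$, with $p$ prime, $n\geq4$ and $N\neq16$;
\item[(ii)] $N=pq^2$, with $p,q$ odd primes and $p\mid q-1$.
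\end{enumerate}
\end{theorem}

\begin{proof} In all the remaining cases, every Hopf algebra of dimension $N$ is a quantum permutation algebra, by \cite[Propositions 5.8, 5.9 and Example 5.10]{BBN}. Example \ref{pqq} gives (ii). Examples \ref{32} and \ref{p4} give the least exponent in (i) for each $p$. For larger exponents, take $H\otimes k^{C_{p^j}}$. It has $H$ as a quotient, so it is not a quantum permutation algebra either. \end{proof}

\begin{corollary} The smallest odd dimension of a Hopf algebra which is not a quantum permutation algebra is $81$. \end{corollary}

\begin{proof} An odd integer below $81$ has at most three prime factors, and the least integer in (ii) is $147$. \end{proof}

\begin{corollary} The class of finite quantum permutation algebras is not closed under taking Hopf subalgebras. \end{corollary}

\begin{proof} The Hopf algebra $k^E\# kC_m$ in \eqref{defH} is a quantum permutation algebra, by \cite[Theorem 5.2]{BBN}. \end{proof}

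\section{Twisting deformations of simple groups}

Let $G$ be a nonabelian finite simple group. In Section \ref{gt}, take $\omega=1$ and $(\Gamma,\alpha)=(G,1)$, so that $\D\simeq\Rep G$. The fiber functors are given by the pairs $(F,\beta)=(K,\psi)$ such that $k_\psi K$ is a matrix algebra, of size $d=|K|^{1/2}$. The resulting Hopf algebras $H(K,\psi)$ are the twisting deformations of $k^G$.

Since $G$ is simple, $H=H(K,\psi)$ has no Hopf subalgebras other than $k$ and $H$. So either $H$ is a quantum permutation algebra, or $H_{qp}=k$. The first alternative holds if and only if some $R_X$ of dimension greater than $1$ is commutative. Here $\deg X$ is the degree of an irreducible projective representation of $L$, and $\dim R_X=[G:L](\deg X)^2$. By \eqref{formula}, $R_X$ is commutative if and only if
\begin{equation}\label{tw}d\,\deg X\,\deg Y=|L\cap hKh^{-1}|\end{equation}
for all $h\in G$ and all simple $Y$ supported on $LhK$.

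A Klein four-group $K$ carries a cocycle $\psi$ with $k_\psi K\simeq M_2(k)$. We say that a Klein subgroup $K\subseteq G$ is \emph{evasive} if every proper subgroup of $G$ meets some conjugate of $K$ trivially. Equivalently, $K$ has a regular orbit in every $G$-set on which $G$ acts nontrivially.

\begin{lemma}\label{klein} Let $K\subseteq G$ be a Klein subgroup and let $H=H(K,\psi)$. If $K$ is not evasive, then $H$ is a quantum permutation algebra. If $K$ is evasive and $G\not\simeq\mathbb A_5$, then $H_{qp}=k$. \end{lemma}

\begin{proof} We have $d=2$. Suppose that a proper subgroup $L$ meets all conjugates of $K$ nontrivially. Take $\phi=1$ and $\deg X=1$. If $L\cap hKh^{-1}$ has order $2$, then $\deg Y=1$, and if it has order $4$, then $\deg Y=2$. So \eqref{tw} holds, and $R_X$ is commutative of dimension $[G:L]>1$.

Now let $K$ be evasive and $R_X$ commutative. By \eqref{tw}, $L$ meets all conjugates of $K$ nontrivially, so $L=G$. Also $\deg X\leq2$. The only nonabelian finite simple subgroup of $\mathrm{PGL}_2(k)$ is $\mathbb A_5$. Hence $\deg X=1$ and $R_X=k$. \end{proof}

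\begin{lemma}\label{tools} The simple group $G$ has an evasive Klein subgroup in each of the following cases:
\begin{enumerate}
\item[(i)] Some nonabelian simple subgroup $S\subseteq G$ has one.
\item[(ii)] There are involutions $s,s'\in G$ such that $z=[s,s']$ has order $2$, and $s$, $s'$ are conjugate in the centralizer of $z$.
\item[(iii)] $G$ contains a Klein subgroup, its involutions are all conjugate, and every proper subgroup contains less than one third of them.
\item[(iv)] $G=\mathbb A_7$.
\end{enumerate}
\end{lemma}

\begin{proof} (i). Let $K$ be evasive in $S$. If $K$ has no regular orbit in a $G$-set, then $S$ acts trivially on it. By simplicity, so does $G$.

\medbreak (ii). The group $\langle s,s'\rangle$ is dihedral of order $8$, with center $\langle z\rangle$. Suppose that $K=\langle s,z\rangle$ has no regular orbit in a $G$-set. The same is then true of its conjugate $\langle s',z\rangle$. If $z$ moved a point $w$, then $\{w,zw\}$ would be an orbit of both groups. So $s$ and $s'$ would preserve this set, and their commutator $z$ would fix $w$. Hence $z$ acts trivially, and so does $G$.

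\medbreak (iii). Let $K$ be a Klein subgroup, and let $I$ be the number of involutions in $G$. Each involution lies in the same number $r$ of conjugates of $K$, so $K$ has $rI/3$ conjugates. A subgroup meeting all of them nontrivially contains at least $I/3$ involutions.

\medbreak (iv). Let $K=\langle(12)(34),(13)(24)\rangle$, and suppose that $L$ meets all its conjugates nontrivially. Then every set of four points is the support of a double transposition in $L$. For any proper nonempty subset of $\{1,\dots,7\}$, some set of four points meets it in an odd number of points, and the corresponding element of $L$ does not preserve the subset. So $L$ is transitive, hence primitive. The commutator of two double transpositions whose supports share exactly one point is a $3$-cycle. By Jordan's theorem, $L=\mathbb A_7$. \end{proof}

The next proposition uses the classification of finite simple groups. The subgroup inclusions quoted in its proof can be found in \cite{atlas,wilson}.

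\begin{proposition}\label{cfsg} Every nonabelian finite simple group other than $\mathbb A_5$, $\mathbb A_6$ and $\PSL_2(7)$ has an evasive Klein subgroup. \end{proposition}

\begin{proof} We refer to the four parts of Lemma \ref{tools}. The groups $\mathbb A_n$, $n\geq7$, are covered by (iv) and (i).

\medbreak \emph{Groups covered by} (iii). All the groups in this paragraph contain Klein subgroups and have a single class of involutions.
\begin{itemize}
\item $\PSL_2(q)$, with $q=8$ or $q\geq11$. By Dickson's theorem \cite[II.8.27]{huppert}, a proper subgroup lies in a Borel subgroup, in a dihedral group of order at most $2(q+1)$, in $\mathbb S_4$ or $\mathbb A_5$, or in $\mathrm{PGL}_2(q_0)$ with $q_0^2\leq q$. So it has at most $\max(q+2,15)$ involutions. The whole group has $63$ if $q=8$, and at least $q(q-1)/2>3\max(q+2,15)$ if $q\geq 11$.
\item $\mathrm{Sz}(q)$, $q\geq8$. There are $(q^2+1)(q-1)$ involutions. By \cite[Theorem 9]{suzuki}, a proper subgroup lies in a Borel subgroup, in the normalizer of a torus of order $q-1$ or $q\pm\sqrt{2q}+1$, or in $\mathrm{Sz}(q_0)$ with $q_0^3\leq q$. Each of these has at most $2q$ involutions.
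\item $\PSL_3(4)$ has $315$ involutions. Its maximal subgroups $2^4{:}\mathbb A_5$, $\mathbb A_6$, $\PSL_2(7)$ and $3^2{:}Q_8$ have $75$, $45$, $21$ and $9$.
\item $\PSU_3(4)$ has $195$ involutions. Its maximal subgroups $2^{2+4}{:}15$, $5\times\mathbb A_5$, $5^2{:}\mathbb S_3$ and $13{:}3$ have $3$, $15$, $15$ and $0$.
\end{itemize}

\medbreak \emph{Odd characteristic.} The groups $\PSL_2(q)$ with $q=5,7,9$ are the three exceptions. The Ree groups contain ${}^2G_2(3)'\simeq\PSL_2(8)$.

The group $\mathrm{PSp}_4(q)\simeq\Omega_5(q)$ contains the perfect group generated by the even permutation matrices and the even sign changes. Put $s=(12)(34)$, $t=\diag(-1,1,1,1,-1)$ and $s'=t\,(13)(24)\,t$. Then $[s,s']=z=\diag(-1,-1,-1,-1,1)$. Since $t$ and the $3$-cycles fixing $5$ commute with $z$, part (ii) applies.

Every other simple group of Lie type in odd characteristic contains $\SL_3(q)$, $\SU_3(q)$, or the quotient of one of these by its center, which has odd order. Use an orthonormal basis $b_1,b_2,b_3$ in the unitary case, and any basis in the linear case. Let $s=\diag(1,-1,-1)$, and let $s'$ exchange $b_1,b_2$ and send $b_3$ to $-b_3$. Then $[s,s']=z=\diag(-1,-1,1)$. The centralizer of $z$ is $\mathrm{GL}_2(q)$ or $\mathrm{GU}_2(q)$, in which $s$ and $s'$ are conjugate reflections. Again (ii) applies.

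\medbreak \emph{Characteristic two.} The groups $\PSL_2(4)$, $\PSL_3(2)$ and $\mathrm{Sp}_4(2)'$ are the three exceptions. For the groups not yet treated we use (i).
\begin{itemize}
\item For $q\geq8$, $\PSL_3(q)$ and $\PSU_3(q)$ contain $\PSL_2(q)$.
\item For $q\geq4$, $\mathrm{Sp}_4(q)$ contains $\PSL_2(q^2)$.
\item For $n\geq4$, $\PSU_n(q)$ contains $\SU_4(q)$. This is $\Omega_5(3)$ if $q=2$, and contains $\mathrm{Sp}_4(q)$ if $q\geq4$.
\item $G_2(q)'$ and ${}^3D_4(q)$ contain $G_2(2)'\simeq\PSU_3(3)$, and ${}^2F_4(q)'$ contains $\PSL_3(3)$.
\item All the others contain $\SL_4(2)\simeq\mathbb A_8$.
\end{itemize}

\medbreak \emph{Sporadic groups.} We have $J_2\supset\PSU_3(3)$, $He\supset\PSL_2(16)$ and $Ru\supset\mathbb A_8$. Both $J_3$ and $Th$ contain $\PSL_2(19)$. The other twenty-one groups contain $\PSL_2(11)$. So (i) applies to all of them. \end{proof}

We arrive at the main result of this section.

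\begin{theorem}\label{simple} Let $G$ be a nonabelian finite simple group.

\emph{(i)} If $G$ is $\mathbb A_5$, $\mathbb A_6$ or $\PSL_2(7)$, then every twisting deformation of $k^G$ is a quantum permutation algebra.

\emph{(ii)} In all other cases, $k^G$ has a twisting deformation $H$ with $H_{qp}=k$. Every coaction of $H$ on a reduced commutative algebra is trivial. \end{theorem}

\begin{proof} Part (ii) follows from Proposition \ref{cfsg} and Lemmas \ref{klein} and \ref{reduced}.

For (i), consider $H(K,\psi)$ with $K\neq1$. Then $|K|=d^2$, and no nontrivial Sylow subgroup $P$ of $K$ is cyclic. Indeed, let $W$ be the simple $k_\psi K$-module, so that $W^{\oplus d}\simeq k_\psi K$ is free over $k_\psi P$. If $P$ were cyclic, each simple module of $k_\psi P\simeq kP$ would occur $d/|P|$ times in $W$, and this is not an integer. The only possible values of $|K|$ are $4$, together with $9$ and $36$ for $\mathbb A_6$. The subgroups of order $36$ of $\mathbb A_6$ have cyclic Sylow $2$-subgroups. So $K$ is a Klein group or a Sylow $3$-subgroup of $\mathbb A_6$.

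Suppose that $K$ is a Klein group. By Lemma \ref{klein}, it is enough to see that it is not evasive.
\begin{itemize}
\item In $\mathbb A_5$, the five involutions of a dihedral subgroup of order $10$ lie in five different Klein subgroups, and there are no other Klein subgroups.
\item In $\PSL_2(7)\simeq\mathrm{GL}_3(2)$, we may assume, up to an automorphism, that $K$ is generated by the transvections with a given center. Its orbits on the seven nonzero vectors have at most two points.
\item In $\mathbb A_6$, we may assume, up to an automorphism, that $K$ is generated by $(12)(34)$ and $(34)(56)$. Its orbits on six points have two points each.
\end{itemize}

Finally, let $K=\langle(123),(456)\rangle\subset\mathbb A_6$. Take $L=\mathbb A_5$, $\phi=1$ and $\deg X=1$. All the groups $L\cap hKh^{-1}$ have order $3=d$, so $\deg Y=1$ and \eqref{tw} holds. Thus $R_X$ is commutative of dimension $6$. \end{proof}

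\begin{remark} The classification is needed only to cover all simple groups at once. The examples coming from $\PSL_2(q)$ and $\mathbb A_n$ do not depend on it, and neither does the next corollary. \end{remark}

\begin{corollary}\label{504} There is a Hopf algebra $H$ of dimension $504$ with $H_{qp}=k$. This is the smallest possible dimension among Hopf algebras $H\neq k$ such that $\Corep H$ is weakly group-theoretical. \end{corollary}

\begin{proof} The example is a twisting deformation of $k^{\PSL_2(8)}$. Conversely, let $H$ be as in the second assertion, with $H_{qp}=k$, and let $H'\neq k$ be a minimal Hopf subalgebra. Then $H'$ is not a quantum permutation algebra, so it is not a group algebra. Hence $\Corep H'$ is a nonpointed fusion category without proper nontrivial fusion subcategories. It is weakly group-theoretical by \cite[Proposition 4.1]{ENO}. By \cite[Proposition 9.11]{ENO}, such a category is equivalent to $\Rep G$ for a nonabelian simple group $G$. So $H'$ is a twisting deformation of $k^G$. The only nonabelian simple groups of order less than $504$ are those of Theorem \ref{simple} (i). Therefore $\dim H\geq|G|\geq504$. \end{proof}

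\begin{remark} We do not know whether $504$ is minimal without the hypothesis on $\Corep H$. A smaller example would give an integral fusion category which is not weakly group-theoretical, and would thus settle \cite[Question 2]{ENO}. \end{remark}

\end{document}
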